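# Arithmetic Polyhedra from a Farthest Face

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allcock, Devlin, Felikson, Kontorovich and Whitehead proved that the arithmetic ideal, right-angled hyperbolic polyhedra form three commensurability classes, as Kontorovich and Nakamura had conjectured. They also showed that each such polyhedron is tiled by one of three seeds. Their argument runs through the 49 Scharlau–Walhorn reflection groups. We give short proofs of both theorems that use no classification of reflection groups and no computer. The commensurability theorem comes from examining a single quadrilateral face.

## 1. Introduction

### 1.1. Motivating Question

An *ideal, right-angled polyhedron* is a convex polyhedron $P\subset\mathbb H^3$ of finite volume, with every vertex at infinity and every dihedral angle equal to $\pi/2$. The Koebe–Andreev–Thurston theorem produces one from each combinatorial polyhedron. The reflections in the faces of $P$ generate a lattice $\Gamma(P)$. We call $P$ *arithmetic* when this lattice is. Two polyhedra are *commensurable* when their lattices, after conjugation, share a subgroup of finite index.

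**Question 1.1.** Which ideal, right-angled polyhedra are arithmetic?

Kontorovich and Nakamura [KN] conjectured the answer, and it was established in [ADFKW]. That proof starts from the Scharlau–Walhorn list [SW] of 49 maximal non-cocompact arithmetic reflection groups and eliminates 45 of them by a range of arguments. It also needs the completeness of the list, a full proof of which had not been published [ADFKW, §2.2]. Our aim is to answer the question directly.

### 1.2. Results

Write $\mathcal O$, $\mathcal A$ and $\mathcal R$ for the ideal, right-angled octahedron, square antiprism and rhombicuboctahedron. Coordinates for them are given in §2.3. We reprove the two main theorems of [ADFKW].

**Theorem 1.2.** *The polyhedra $\mathcal O$, $\mathcal A$, $\mathcal R$ are arithmetic and pairwise incommensurable. Every arithmetic ideal, right-angled polyhedron is commensurable with one of them.*

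Two planes of symmetry of $\mathcal O$ contain a given pair of opposite vertices and no other vertex. They divide $\mathcal O$ into four congruent pieces, denoted $\frac14\mathcal O$. As in [ADFKW], $P$ is *tiled* by $S$ if it is a union of isometric copies of $S$ with disjoint interiors.

**Theorem 1.3.** *An ideal, right-angled polyhedron commensurable with $\mathcal O$, $\mathcal A$ or $\mathcal R$ is tiled by $\frac14\mathcal O$, $\mathcal A$ or $\mathcal R$, respectively.*

### 1.3. Outline of the Proofs

Color the faces black and white like a checkerboard. Vinberg's criterion attaches to an arithmetic $P$ a squarefree integer $d$, which determines its commensurability class (§2). We must show that $d\in\{1,2,6\}$.

Suppose that $d$ has an odd prime factor, and name the colors so that some triangle is black. A congruence shows that every white face has an even number of sides. The white face farthest from an interior point has at most five sides, so it is a quadrilateral. Its shape forces $d=6$. This proves Theorem 1.2 (§3). In §4 we prove Theorem 1.3 by placing $P$ in the tessellation generated by a seed and listing the few planes that can cut a tile.

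Looking at a farthest face is Nikulin's idea [Nik, proof of Theorem 4.1.1]; see also Bogachev [Bog]. Lemma 3.1 is a version of Nikulin's estimate in which only faces of one color compete. What is new here is its combination with the congruence of Lemma 3.2. In §4 we borrow three devices from [ADFKW, §7]: sorting pieces by the center of their tile, pairing half-antiprisms, and slicing $P$ in a compact polygon. No result of that paper is assumed.

## 2. Terminology, Notation, and Background

### 2.1. Faces, Colors, and Vertices

We use the hyperboloid model in $\mathbb R^{3,1}$, and call $\langle x,x\rangle$ the *norm* of $x$. A face is identified with its outward unit normal, so $P$ is defined by the inequalities $\langle x,X\rangle\le0$. Distinct planes with unit normals $X,Y$ meet in $\mathbb H^3$ exactly when $|\langle X,Y\rangle|<1$.

A small horosphere about a vertex meets $P$ in a rectangle. So every vertex lies on four faces, and the faces can be colored black and white with adjacent faces colored differently. Faces on opposite sides of such a rectangle are called *parallel*. They have the same color and inner product $-1$.

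The neighbors of any face form a cycle in which consecutive members are parallel. Hence any two faces of one color are joined by a chain of parallel faces. If $n_X$ is the number of sides of $X$, Euler's formula gives $\sum_X(4-n_X)=8$. Hence some face is a triangle.

At a vertex $v$, let $\beta_v$ be the sum of the two black normals and $\omega_v$ the sum of the two white ones. Both are future-directed null vectors pointing to $v$. Therefore
$$\omega_v=\tau_v\beta_v,\qquad \tau_v>0,$$
and $\tau_v$ is the ratio of the side lengths of the rectangle at $v$. For distinct vertices $u,v$, define the positive numbers
$$B(u,v)=-2\langle\beta_u,\beta_v\rangle,\qquad W(u,v)=-2\langle\omega_u,\omega_v\rangle=\tau_u\tau_vB(u,v).$$

Suppose that $uv$ is the edge between a white face $G$ and a black face $F$. Let $F',F''$ be the neighbors of $G$ just before and after $F$. Then $\beta_u=F+F'$ and $\beta_v=F+F''$, so
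$$B(u,v)=2-2\langle F',F''\rangle. \tag{2.1}$$
The faces $F',F''$ are perpendicular to $G$ and cut out two sides of an ideal polygon, so $\langle F',F''\rangle\le-1$. The same reasoning applies with the colors exchanged. Thus
$$B(u,v)\ge4\quad\text{and}\quad W(u,v)\ge4\qquad\text{for every edge }uv. \tag{2.2}$$

### 2.2. Arithmeticity

We need one direction of Vinberg's criterion [Vin]. For this form of it, see [DK, §2.2].

**Theorem 2.1 (Vinberg).** *If a noncompact Coxeter polyhedron of finite volume is arithmetic, then for any faces $X_1,\dots,X_m$,*
$$2^m\langle X_1,X_2\rangle\langle X_2,X_3\rangle\cdots\langle X_m,X_1\rangle\in\mathbb Z.$$

For a squarefree integer $d\geq1$, we say that $P$ has *type $d$* if
$$2\langle X,Y\rangle\in\begin{cases}\mathbb Z&\text{for faces of the same color,}\\ \sqrt d\,\mathbb Z&\text{for faces of different colors.}\end{cases}$$
In that case all the numbers $B(u,v)$ and $W(u,v)$ are integers, and
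$$\tau_uB(u,v)=-2\langle\omega_u,\beta_v\rangle\in\sqrt d\,\mathbb Z. \tag{2.3}$$

**Lemma 2.2.** *Every arithmetic ideal, right-angled polyhedron has a type.*

*Proof.* Cycles of length two show that $(2\langle X,Y\rangle)^2$ is always an integer. If $X,Y$ have the same color, close up a chain of parallel faces from $X$ to $Y$. This cycle shows that $2\langle X,Y\rangle$ is rational, hence an integer.

Now let $F,F'$ be black and $G,G'$ white. The cycle $F,G,\dots,G',F',\dots,F$, with the dots filled by chains of parallel faces, shows that $\langle F,G\rangle\langle F',G'\rangle$ is rational. So all the numbers $2\langle F,G\rangle$ lie in $\sqrt d\,\mathbb Q$ for a single squarefree $d$. Their squares are integers, so they lie in $\sqrt d\,\mathbb Z$. ∎

**Lemma 2.3.** *Polyhedra of types $d$ and $d'$ are commensurable if and only if $d=d'$.*

*Proof.* Let $P$ have type $d$. Let $\Lambda$ be the $\mathbb Z$-span of the white normals and of $\sqrt d$ times the black normals. Inner products in $\Lambda$ are rational, so it is a lattice of rank four. The reflections in the faces preserve $\Lambda$. Since $\Gamma(P)$ has finite covolume, it has finite index in the discrete group $O(\Lambda)$.

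If $G$ is white and $F$ is black at a vertex $v$, then $G$ and $\sqrt dF$ are orthogonal, of norms $1$ and $d$. Their orthogonal complement contains the null vector $\omega_v\in\Lambda$. Hence, in diagonal notation,
$$\Lambda\otimes\mathbb Q\cong\langle1,d,1,-1\rangle. \tag{2.4}$$
Lattices in the same rational quadratic space have commensurable orthogonal groups. So $d$ determines the commensurability class.

Conversely, $\tau_v\in\sqrt d\,\mathbb Q$ by (2.3). So at every cusp of $\Gamma(P)$, the ratio of two independent translations, viewed as complex numbers, generates $\mathbb Q(\sqrt{-d})$. This field does not change on passing to a subgroup of finite index. ∎

### 2.3. The Three Seeds

Write vectors as $(a,b,c;t)$, with norm $a^2+b^2+c^2-dt^2$. The slice $t=1$ gives the Klein model in the ball of radius $\sqrt d$. For $d=1,2,6$, take the convex hull of the integer points on the boundary sphere. The results are listed below, up to permutations and sign changes of $a,b,c$.

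| $d$ | polyhedron | vertices | outward normals (not scaled to norm 1) |
|---|---|---|---|
| 1 | octahedron $\mathcal O$ | $(1,0,0)$ | $(1,1,1;1)$ of norm 2 |
| 2 | cuboctahedron $\mathcal C$ | $(1,1,0)$ | $(2,0,0;1)$ of norm 2; $(1,1,1;1)$ of norm 1 |
| 6 | rhombicuboctahedron $\mathcal R$ | $(2,1,1)$ | $(2,2,0;1)$ of norm 2; $(3,0,0;1)$ and $(3,3,3;2)$ of norm 3 |

The half $\mathcal A=\mathcal C\cap\{c\ge0\}$ is a square antiprism, whose new face has normal $(0,0,-1;0)$. In each case adjacent normals are orthogonal, so these polyhedra are ideal and right-angled. Mostow rigidity makes each the unique such polyhedron with its combinatorics.

Each listed reflection preserves $\mathbb Z^4$, so all four polyhedra are arithmetic. In $\mathcal C$, $\mathcal A$ and $\mathcal R$ the two norms correspond to the two colors. Hence $\mathcal O$, $\mathcal A$, $\mathcal R$ have types $1$, $2$, $6$.

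## 3. The Farthest White Face

The first lemma does not involve arithmeticity.

**Lemma 3.1.** *Every ideal, right-angled polyhedron has a white face $G$ with at most five sides, such that $W(u,v)<16$ for all distinct vertices $u,v$ of $G$.*

*Proof.* Fix an interior point $o$. Among the white faces, choose $G$ to maximize $h=-\langle o,G\rangle>0$. Then $-\langle o,\omega_v\rangle\le2h$ for every vertex $v$.

Let $y=(o+hG)/\sqrt{1+h^2}$ be the projection of $o$ to the plane of $G$. If $v$ is a vertex of $G$, then $\langle\omega_v,G\rangle=0$. So $\omega_v=r_v(y+e_v)$, where $e_v$ is the unit tangent vector at $y$ pointing to $v$, and
$$0<r_v=-\langle y,\omega_v\rangle\le\frac{2h}{\sqrt{1+h^2}}<2.$$
If $\theta$ is the angle between $e_u$ and $e_v$, then
$$W(u,v)=2r_ur_v(1-\cos\theta)<8(1-\cos\theta)\le16.$$
For consecutive vertices, (2.2) now gives $\theta>\pi/3$. The directions $e_v$ occur in cyclic order around a circle, so there are at most five of them. ∎

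**Lemma 3.2.** *Suppose that $P$ has type $d$ and has a black triangle $T$. Let $p$ be an odd prime dividing $d$. Then every white face has an even number of sides, and $p$ divides $B(u,v)$ for every edge $uv$.*

*Proof.* The neighbors $G_1,G_2,G_3$ of $T$ are pairwise parallel, and they form a basis of $T^\perp$. The inverse of their Gram matrix has $0$ on the diagonal and $-\frac12$ elsewhere. So for any black faces $F,F'$,
$$\langle F,F'\rangle=\langle F,T\rangle\langle F',T\rangle-\frac12\sum_{i\ne j}\langle F,G_i\rangle\langle F',G_j\rangle .$$
The last term lies in $\frac d8\mathbb Z$. Reduce $\mathbb Z[\frac12]$ modulo $p$, and let $\varepsilon(F)$ be the residue of $\langle F,T\rangle$. We obtain
$$\langle F,F'\rangle\equiv\varepsilon(F)\,\varepsilon(F')\pmod p.$$
Taking $F=F'$ shows that $\varepsilon(F)=\pm1$. Taking $F,F'$ parallel shows that they have opposite signs. The signs therefore alternate around each white face, so it has an even number of sides. In (2.1), the faces $F'$ and $F''$ have the same sign, so $B(u,v)\equiv2-2=0$. ∎

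**Proposition 3.3.** *If $P$ has type $d$, then $d\in\{1,2,6\}$.*

*Moreover, suppose that $d=6$ and that some triangle is black. Then there is a white quadrilateral $G$, with consecutive neighbors $F_1,\dots,F_4$, such that $\langle F_1,F_3\rangle=-2$ and $\langle F_2,F_4\rangle=-5$. The faces parallel to $G$ at its four vertices are $\sqrt{2/3}\,(F_i+F_{i+1})-G$.*

*Proof.* We may assume that $d$ has an odd prime factor. Name the colors so that some triangle is black, and let $G$ be the face from Lemma 3.1. By Lemma 3.2 it is a quadrilateral.

Let $F_1,\dots,F_4$ be its neighbors, and let $v_i$ be the vertex with $\beta_{v_i}=F_i+F_{i+1}$, indices taken mod 4. Abbreviate $B(v_i,v_j)$, $W(v_i,v_j)$, $\tau_{v_i}$ to $B_{ij}$, $W_{ij}$, $\tau_i$. Put
$$s=2-2\langle F_1,F_3\rangle,\qquad \ell=2-2\langle F_2,F_4\rangle,$$
with the numbering chosen so that $s\le\ell$. Expanding the inner products gives
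$$B_{12}=B_{34}=s,\qquad B_{23}=B_{14}=\ell,\qquad B_{13}=B_{24}=s+\ell. \tag{3.1}$$

The vectors $F_1-F_3$ and $F_2-F_4$ are orthogonal and have positive norms $s$ and $\ell$. Both are orthogonal to $F_1+F_3$ and to $F_2+F_4$. Since $G^\perp$ has dimension three, these two sums are proportional. Their norms are $4-s$ and $4-\ell$, and their inner product is $-4$. Hence $(s-4)(\ell-4)=16$. As $s,\ell$ are integers and at least $4$,
$$(s,\ell)=(8,8),\quad(6,12)\quad\text{or}\quad(5,20).$$
Every odd prime factor of $d$ divides $s$, by Lemma 3.2. This excludes $(8,8)$.

By (2.2), both $\tau_1\tau_2$ and $\tau_3\tau_4$ are at least $4/s$. Choose $i\in\{1,2\}$ and $j\in\{3,4\}$ with $\tau_i$ and $\tau_j$ as large as possible. Then $\tau_i\tau_j\ge4/s$, and (3.1) gives
$$16>W_{ij}\ge\ell\,\tau_i\tau_j\ge4\ell/s. \tag{3.2}$$
This excludes $(5,20)$. So $(s,\ell)=(6,12)$, and $d$ is $3$ or $6$. By (2.3) we can write $\tau_r=k_r\sqrt d/6$ for $r=1,\dots,4$, with each $k_r$ a positive integer.

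Suppose that $d=3$. Then $W_{12}=k_1k_2/2$ is an integer and at least $4$. So $k_1k_2$ is even and at least $8$, which forces $k_i\ge4$. Likewise $k_j\ge4$. Then $\ell\,\tau_i\tau_j=k_ik_j\ge16$, contradicting (3.2). Hence $d=6$.

For the last assertion, note that now
$$W_{12}=k_1k_2\ge4,\qquad W_{34}=k_3k_4\ge4,\qquad W_{13}=3k_1k_3<16,\qquad W_{14}=2k_1k_4<16.$$
If $k_1\ge3$, then $k_3=1$, so $k_4\ge4$ and $W_{14}\ge24$, which is impossible. By symmetry, every $k_r$ is at most $2$. So every $k_r$ equals $2$, and $\tau_r=\sqrt{2/3}$. ∎

*Proof of Theorem 1.2.* By §2.3, the polyhedra $\mathcal O,\mathcal A,\mathcal R$ are arithmetic, of types $1,2,6$. By Lemma 2.2 and Proposition 3.3, every arithmetic $P$ has one of these types. Lemma 2.3 completes the proof. ∎

## 4. Tiling by the Seeds

A polyhedron commensurable with $\mathcal O$, $\mathcal A$ or $\mathcal R$ is arithmetic, so it has type $1$, $2$ or $6$, respectively. Theorem 1.3 therefore follows from Propositions 4.3 and 4.4 below.

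According as $d=1,2,6$, let $S$ be $\mathcal O,\mathcal C,\mathcal R$, in the coordinates of §2.3. The images of $S$ under $\Gamma(S)$ are called *tiles*, and the planes containing their faces are called *walls*.

**Lemma 4.1.** *Let $n=(a,b,c;t)\in\mathbb Z^4$ have norm $N>0$, and let $m\geq1$ divide $a,b,c$ and $d$. If the plane $n^\perp$ meets the interior of $S$, then $|t|<N/(2m)$.*

*Proof.* We may assume $t\ge0$. Some vertex $x\in\mathbb Z^3$ of $S$ satisfies $x\cdot(a,b,c)>dt$, and both sides are multiples of $m$. By Cauchy–Schwarz,
$$(dt+m)^2\le d(a^2+b^2+c^2)=dN+d^2t^2.$$
Hence $2mt<N$. ∎

### 4.1. The cases $d=1$ and $d=2$

**Lemma 4.2.** *Let $P$ have type $d\in\{1,2\}$. After an isometry and a suitable naming of the colors, every face has a normal in $\mathbb Z^4$, of norm $2$ if the face is white and of norm $2/d$ if it is black.*

*Proof.* When $d=2$, we first claim that within one of the colors all inner products are integers. Otherwise there are white faces $G,G'$ and black faces $F,F'$ with $2\langle G,G'\rangle$ and $2\langle F,F'\rangle$ odd. Consider twice the Gram matrix of $G,G',\sqrt2F,\sqrt2F'$. Its last two rows are even, and halving them leaves a matrix that is block triangular and invertible mod 2. So its determinant is four times an odd number. But by (2.4) the determinant is $-2$ times a rational square. This proves the claim, and we call that color black.

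For either value of $d$, rescale the normals to the stated norms. They now have integer inner products. Enlarge their span to a maximal integral lattice $M$.

Let $u\in M$ be a primitive null vector pointing to a vertex $v$. If $\langle u,M\rangle=k\mathbb Z$ with $k\geq1$, then $M+\mathbb Zu/k$ is integral, so $k=1$. Thus $u$ lies in a unimodular sublattice $U$ of signature $(1,1)$. Then $M=U\oplus K$, with $K$ a maximal integral positive definite lattice of rank two.

A white and a black normal at $v$ lie in $M\cap u^\perp=\mathbb Zu\oplus K$. They project to orthogonal vectors of $K$, of norms $2$ and $2/d$. For $d=2$ these span $K$, since their Gram determinant is squarefree. For $d=1$, maximality forces $K$ to be unimodular. In both cases $K\cong\langle1,d\rangle$.

Now $U\oplus\langle1\rangle$ is odd, indefinite and unimodular, so it is isometric to $\langle1,1,-1\rangle$ [Ser, Ch. V, Theorem 4]. Also $\langle-1,d\rangle\cong\langle1,-d\rangle$; for $d=2$, use the basis $(1,1),(2,1)$. Hence $M\cong\langle1,1,1,-d\rangle$. ∎

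**Proposition 4.3.** *A polyhedron of type $1$ is tiled by $\frac14\mathcal O$. A polyhedron of type $2$ is tiled by $\mathcal A$.*

*Proof.* Position $P$ as in Lemma 4.2, and consider a tile whose interior meets $P$. Since $\Gamma(S)$ preserves $\mathbb Z^4$, we may take this tile to be $S$.

By Lemma 4.1, every face plane of $P$ that meets the interior of $S$ has $t=0$, so it passes through the center. These planes cut out $P\cap S$, so the center lies in all the corresponding faces. As $P$ has no finite vertices, there are at most two such faces. If there are two, they are perpendicular and differently colored.

Let $d=1$. Up to symmetry, the planes are among $a=b$ and $a=-b$. So $P\cap S$ consists of one, two or four copies of $\frac14\mathcal O$, as required.

Let $d=2$. Up to symmetry, the planes are among the white plane $a+b=0$ and the black plane $c=0$. If the white plane does not occur, then $P\cap S$ consists of one or two copies of $\mathcal A$. Otherwise it consists of one or two copies of
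$$H=\mathcal C\cap\{c\ge0,\ a+b\ge0\}.$$
It remains to pair up the pieces of this last kind.

Suppose that $H$ is such a piece. Let $D$ be the plane $a+b=0$ and $\Pi$ the plane $c=1$ of the top square of $\mathcal C$. They are perpendicular, and both pass through $x=(0,0,1)$. A face of $P$ through $x$ other than $D$ would be black. Its plane would either be $\Pi$ or meet the interior of $\mathcal C$. The first is impossible because $\Pi$ has an integral normal of norm $2$. The second is impossible because the plane $c=0$ misses $x$.

So near $x$, the polyhedron $P$ is a half-space bounded by $D$. Consequently the mirror image $H'$ of $H$ in $\Pi$ is one of the pieces in the neighboring tile. The same construction applied to $H'$ returns $H$, so the pieces are paired.

Finally, the reflection in $(1,1,2;1)$ acts on the eight normals of $H$ by
$$(-1,-1,0;0)\leftrightarrow(0,0,2;1),\qquad(0,0,-1;0)\leftrightarrow(1,1,1;1),$$
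fixing $(2,0,0;1)$, $(0,2,0;1)$, $(1,-1,1;1)$ and $(-1,1,1;1)$. It is therefore a symmetry of $H$ exchanging $D$ and $\Pi$. So $H\cup H'$ is isometric to the double of $H$ across $D$, which is $\mathcal A$. ∎

### 4.2. The case $d=6$

Write
$$[a,b,c;t]_W=\frac{(a,b,c;t)}{\sqrt2},\qquad[a,b,c;t]_B=\frac{(3a,3b,3c;t)}{\sqrt{12}}.$$
We call these *white* and *black roots* when $a,b,c,t$ are integers and the norm is $1$. The norm conditions are
$$a^2+b^2+c^2-6t^2=2\quad\text{(white)},\qquad3(a^2+b^2+c^2)-2t^2=4\quad\text{(black)}. \tag{4.1}$$
With $\sigma=aa'+bb'+cc'$, we have
$$2\langle X,X'\rangle=\begin{cases}\sigma-6tt'&\text{both white,}\\ \frac32\sigma-tt'&\text{both black,}\\ \sqrt6\,(\frac12\sigma-tt')&\text{one of each.}\end{cases} \tag{4.2}$$

Up to symmetry, the faces of $\mathcal R$ are $[2,2,0;1]_W$, $[2,0,0;2]_B$ and $[2,2,2;4]_B$. Their first three coordinates are even. So, by (4.2), reflection in a face $Y$ of $\mathcal R$ changes a root by an integer multiple of $Y$ if the colors agree, and of $\sqrt6\,Y$ if they differ. Since
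$$\sqrt6\,[a,b,c;t]_W=[2a,2b,2c;6t]_B,\qquad\sqrt6\,[a,b,c;t]_B=[3a,3b,3c;t]_W,$$
the group $\Gamma(\mathcal R)$ preserves roots, their colors, and $(a,b,c)$ mod 2.

By Lemma 4.1 and (4.1), the only roots whose planes meet the interior of $\mathcal R$ are, up to sign and symmetry,
$$[1,1,0;0]_W\quad\text{and}\quad[1,1,0;1]_B. \tag{4.3}$$
Thus there are two kinds of root. The plane of an *even* root is a wall, and $a,b,c$ are all even. The plane of an *odd* root meets the interior of a tile, and exactly one of $a,b,c$ is even. We call that coordinate its *axis*.

**Proposition 4.4.** *A polyhedron $P$ of type $6$ is tiled by $\mathcal R$.*

*Proof.* We use induction on the number of vertices.

*Step 1: we may assume that the faces of $P$ are roots.* Proposition 3.3 gives nine faces of $P$, with a prescribed Gram matrix of rank four. It applies equally to $\mathcal R$, whose white faces are all equivalent under symmetry. So, after an isometry, the following faces of $\mathcal R$ are also faces of $P$:
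$$[2,2,0;1]_W,\quad[2,0,\pm2;1]_W,\quad[0,2,\pm2;1]_W,\quad[2,0,0;2]_B,\quad[0,2,0;2]_B,\quad[2,2,\pm2;4]_B.$$
The two polyhedra share the first of these as a polygon, so their interiors meet. We now pair an arbitrary face of $P$ with these nine, using (4.2).

For a white face $[a,b,c;t]_W$, the numbers $a-2t$, $b-2t$, $a+b+c-4t$ and $2a+2c-6t$ are integers. Hence so are $c$, $2t$, $a$ and $b$. Then $t$ is an integer by (4.1).

For a black face $[a,b,c;t]_B$, the numbers $a\pm c-t$, $b+c-t$, $a+b-t$, $3a-2t$, $3b-2t$ and $3(a+b+c)-4t$ are integers. Hence so are $2c$ and $3c$, then $c$, and then $a,b,t$.

So all faces are roots. In particular, the vertices of $P$ are rational points of the Klein model. If all faces are even, then $P$ is a union of tiles and we are done. Assume from now on that some face is odd.

*Step 2: all odd faces have the same axis.* Odd roots with different axes have $\sigma$ odd. By (4.2), two such roots can both be faces only if both are white. So it suffices to show that some black face is odd.

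Suppose instead that all black faces lie in walls, and let $G$ be an odd white face. For this step only, move $P$ so that $G$ meets the interior of $\mathcal R$ and lies in the plane $a=b$. Let $L$ be the line $a=b$, $c=0$. It passes through the center of $\mathcal R$ and crosses two white faces of $\mathcal R$ perpendicularly, at interior points. Repeated reflection in these two faces shows that $L$ meets no black wall.

The sides of $G$ lie in black walls. So $G$ contains the center of $\mathcal R$, and then all of $L$. The endpoints $\pm(\sqrt3,\sqrt3,0)$ of $L$ are therefore vertices of $P$. They are irrational, a contradiction.

Permute the coordinates so that the common axis is $c$. Every face of $P$ now satisfies
$$a\equiv b,\qquad c\equiv0\pmod2. \tag{4.4}$$
Of the two faces $[2,0,0;2]_B$ and $[0,2,0;2]_B$ from Step 1, at least one has $c=0$ after this permutation.

*Step 3: cutting $P$.* Let $\Pi$ be a face of $\mathcal R$ with $c\ne0$. Let $X$ be a root of the same color that satisfies (4.4). We claim that $\langle X,\Pi\rangle$ is a nonzero integer.

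If the color is white, this product is $\pm a\pm c-3t$ or $\pm b\pm c-3t$. It is odd, because (4.1) mod 4 shows that $a+t$ is odd. If the color is black, the product is $\pm\frac32c-t$ or $\frac32(\pm a\pm b\pm c)-2t$. It is an integer prime to $3$, because (4.1) shows that $3\nmid t$.

Condition (4.4) is invariant under $\Gamma(\mathcal R)$, so the claim holds for every image of such a $\Pi$. Suppose that one of these images meets the interior of $P$. It then misses all faces of its own color, and hence all edges. Its inner products with faces of the other color lie in $\frac{\sqrt6}2\mathbb Z$, so it is perpendicular to those it meets. It therefore cuts $P$ into two ideal, right-angled polyhedra of type $6$, each with fewer vertices than $P$. We are then done by induction.

Assume, then, that none of these images meets the interior of $P$. We will reach a contradiction.

*Step 4: slicing $P$.* Let $Z$ be the plane $c=0$. Let $\Gamma_0$ be generated by the reflections in the eight faces of $\mathcal R$ whose roots have $c=0$. This group preserves the coordinate $c$, so each tile in $\Gamma_0\mathcal R$ is symmetric about $Z$. The boundary of $\Gamma_0\mathcal R$ lies in the walls considered in Step 3. Hence $P\subset\Gamma_0\mathcal R$.

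Every odd face thus meets the interior of a tile in $\Gamma_0\mathcal R$. By (4.3) it has $c=0$, which means that it is perpendicular to $Z$.

Take an interior point of $P$ lying on no wall, and drop the perpendicular from it to $Z$. This segment stays in the interior of one tile, so it meets no wall. It also meets no odd face, since those are perpendicular to $Z$. So it stays in the interior of $P$. By continuity, projection to $Z$ maps $P$ into itself. Hence every face with $c=0$ contributes a side to the polygon $P\cap Z$.

The other faces have $|c|\ge2$, so their inner products with $(0,0,1;0)$ exceed $1$ in absolute value, and they miss $Z$. The polygon is compact, because $a^2+b^2=6$ has no rational solution.

This polygon has both odd and even sides, by the last sentence of Step 2. So at some corner an odd face meets an even face. These two faces are orthogonal, have different colors, and have $c=0$. But for roots with $c=0$, equation (4.1) gives:

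| | even root | odd root |
|---|---|---|
| white | $a\equiv b\equiv2\pmod4$, $t$ odd | $a,b$ odd, $t$ even |
| black | $a,b,t$ even, $a+b\equiv2\pmod4$ | $a,b,t$ odd |

For an even root of one color and an odd root of the other, $\frac12\sigma-tt'$ is therefore odd. By (4.2) they are not orthogonal. This is the required contradiction. ∎

## 5. Further Directions

1. It is conjectured in [ADFKW] that $\frac14\mathcal O$ can be replaced by $\mathcal O$ in Theorem 1.3. We have not addressed this, nor the finer statements there about canonical tilings.

2. Lemma 3.1 holds for every ideal, right-angled polyhedron. It may therefore help with the integral but not superintegral packings of [KN], for which no list like that of [SW] is available.
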